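\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title{A Hopf-type theorem for elliptic variational problems on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the periodic variational problems $\int F(x,u,\nabla u)\dx$ of Moser's class, in $n\ge2$ independent variables, that have no conjugate points. All solutions of the Euler equation, on all open sets, are stable if and only if $F$ becomes independent of the unknown after a change of variable $u=U(x,v)$ and the subtraction of a null Lagrangian. The same integrands are characterized by the minimality of all solutions, and by uniqueness for all Dirichlet problems. No smallness, symmetry or special form of $F$ is assumed. The corresponding statement for $n=1$ is false.
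\end{abstract}

\section{Introduction}\label{secint}

Let $F(x,u,p)$ be a smooth real function on $\R^n\times\R\times\R^n$ which has period $1$ in each of the variables $x_1,\dots,x_n,u$. We call $F$ \emph{admissible} if for some $c\ge1$
\begin{equation}\label{moser}
\begin{gathered}
c^{-1}I_n\le F_{pp}\le cI_n,\qquad |F_{pu}|+|F_{px}|\le c(1+|p|),\\
|F_{uu}|+|F_{ux}|+|F_{xx}|\le c(1+|p|^2).
\end{gathered}
\end{equation}
This is the class for which Moser \cite{Mo} and Bangert \cite{Ba} developed the theory of minimal solutions on a torus. The associated Euler equation is
\begin{equation}\label{euler}
\EL(u):=-\dv F_p(x,u,\nabla u)+F_u(x,u,\nabla u)=0 .
\end{equation}

\begin{definition}
A solution $u\in C^2(\Omega)$ of \eqref{euler} in an open set $\Omega\subset\R^n$ is \emph{stable} if
\[
\int_\Omega\big(F_{pp}\nabla\phi\cdot\nabla\phi+2\phi\,F_{pu}\cdot\nabla\phi+F_{uu}\phi^2\big)\dx\ge0
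\qquad\forall\phi\in C_0^\infty(\Omega),
\]
the coefficients being evaluated at $(x,u,\nabla u)$. It is \emph{minimal} if
\[
\int_\Omega\big(F(x,u+\phi,\nabla u+\nabla\phi)-F(x,u,\nabla u)\big)\dx\ge0
\qquad\forall\phi\in C_0^\infty(\Omega).
\]
We say that $F$ has \emph{no conjugate points} if every solution in every open set is stable.
\end{definition}

\begin{definition}\label{defeq}
An integrand $\widetilde F$ is \emph{equivalent} to $F$ if
\[
\widetilde F(x,v,p)=F\big(x,U,\nabla_xU+U_v\,p\big)-b_0(x,v)-b(x,v)\cdot p ,
\]
where $U(x,v)-v$, $b_0$ and $b$ are smooth and $\mathbb Z^{n+1}$-periodic, $U_v>0$, and $\partial_vb_0=\dv_xb$.
\end{definition}

The last condition makes $b_0+b\cdot p$ a null Lagrangian, since
\[
b_0(x,v)+b(x,v)\cdot\nabla v=b_0(x,0)+\dv\int_0^{v(x)}b(x,s)\,\mathrm ds .
\]
Equivalence is an equivalence relation on admissible integrands. The substitution $u=U(x,v)$ preserves solutions, stability and minimality.

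\begin{example}\label{exconvex}
If $F=F_0(x,p)$ is admissible and does not depend on $u$, then the functional is strictly convex for given boundary values. So all solutions are minimal, and every Dirichlet problem has at most one solution. The same is true of every integrand equivalent to $F_0$.
\end{example}

A theorem of E.~Hopf \cite{H} states that a Riemannian two-torus without conjugate points is flat. Burago and Ivanov \cite{BI} extended it to all dimensions, and Bialy and Polterovich \cite{BP} proved a version for Newton's equations. These results concern one independent variable. Bialy and MacKay \cite{BM} raised the corresponding question for elliptic equations. They posed it for $F=\frac12|p|^2-V(x,u)$, and we state it for general integrands.

\begin{problem}[cf.\ \cite{BM}]\label{prob1}
For which $F$ are all solutions of \eqref{euler} minimal?
\end{problem}

The results of \cite{BM} concern compactly supported potentials, and they depend on the dimension.

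\begin{theorem}[\cite{BM}]
If $n\ge3$, there are nonzero compactly supported potentials $V$ for which all solutions of $\Delta u=-V_u(x,u)$ are minimal. If $n=2$, and $V\ne0$ is compactly supported and radial in $x$, then some solution is not minimal.
\end{theorem}

The proof of the second assertion reduces the problem to an ordinary differential equation. Without such a reduction there is no flow with an invariant measure, and Hopf's averaging argument is not available. We know of no published answer to Problem~\ref{prob1} for periodic integrands with $n\ge2$. The following theorem answers it for the whole admissible class.

\begin{theorem}\label{main}
Let $n\ge2$, and let $F$ be admissible. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $F$ has no conjugate points.
\item[(ii)] Every solution of \eqref{euler}, in every open set, is minimal.
\item[(iii)] In every smooth bounded domain $\Omega$, two solutions in $C^2(\overline\Omega)$ which agree on $\partial\Omega$ coincide.
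\item[(iv)] $F$ is equivalent to an integrand $F_0(x,p)$ which does not depend on the unknown.
\end{itemize}
\end{theorem}

Thus the absence of conjugate points forces the discrete symmetry $u\mapsto u+1$ to be part of a smooth one-parameter group of symmetries. This group is not visible in the hypotheses, and the main task is to construct it. When the constants are solutions, the criterion is explicit. Call an admissible $F$ \emph{normalized} if $F(x,u,0)=0$ and $F_p(x,u,0)=0$ for all $(x,u)$.

\begin{corollary}\label{cor}
Let $n\ge2$. A normalized $F$ has no conjugate points if and only if $F(x,u,p)=F_0(x,\theta'(u)p)$ for some $F_0$ and some smooth $\theta$ with $\theta'>0$ and $\theta(u+1)=\theta(u)+1$. In particular, let $A$ be a smooth, periodic, positive definite matrix function. Then $A(x,u)p\cdot p$ has no conjugate points if and only if $A(x,u)=a(u)A_0(x)$ with a scalar function $a$.
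\end{corollary}

Theorem~\ref{main} fails for $n=1$ (Example~\ref{exone}). Note that (i) and (ii) concern solutions in arbitrary open sets, and not only entire solutions. A different question, which we do not settle, asks what follows for a potential $V$ from the existence of minimal foliations of every slope; see \cite[Question~4]{OP}, and \cite{MNS,Ng} for related problems on minimal hypersurfaces. For general integrands that hypothesis does not imply (iv) (Example~\ref{exfol}).

The proof first produces a foliation by periodic solutions and uses it as a coordinate. This is Weierstrass's field construction, a nonlinear form of the ground state transform. It makes the energy comparable to the Dirichlet integral, so that test functions can be transferred from one to the other; for linear operators such a comparison is used in \cite{Pi}. We then remove many small balls and prescribe large constant values on them. Their total capacity tends to zero, but they carry a prescribed flux. The passage to the limit uses ideas from the homogenization of perforated domains \cite{CM}, in particular the joining construction of Ansini and Braides \cite{AB}. The last step rests on the principle that smoothness of a Legendre transform implies convexity, cf.\ \cite{As}. All of these steps are proved below.

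In Section~\ref{secprel} we study Dirichlet problems on a perforated torus and the energy of a single hole. Section~\ref{secpf} contains the proofs of Theorem~\ref{main} and Corollary~\ref{cor}, followed by the examples. Two open problems are stated in Section~\ref{secopen}.

\section{Preliminary results}\label{secprel}

In this section $n\ge2$ and $F$ is admissible. Fix $\alpha\in(0,1)$. Let $\T=\R^n/\mathbb Z^n$, and for $u\in H^1(\T)$ put
\[
E(u):=\int_{\T}F(x,u,\nabla u)\dx,\qquad \bar u:=\int_{\T}u\dx .
\]
By \eqref{moser}, $C^{-1}|p|^2-C\le F\le C(1+|p|^2)$. Hence $E$ is continuous and weakly lower semicontinuous on $H^1(\T)$, and it is coercive on sets where $\bar u$ is bounded. Also $E(u+1)=E(u)$, and
\begin{equation}\label{lattice}
E(\min\{u,v\})+E(\max\{u,v\})=E(u)+E(v).
\end{equation}
The same identity holds for the energy of any subdomain.

We use the following classical facts. Here $D$ is $\T$, or a smooth domain in $\T$, or a smooth bounded domain in $\R^n$. The boundary values are smooth, and $f\in C^2(\overline D)$.
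\begin{itemize}
\item[(R1)] Minimizers of $\int_D(F-fu)\dx$ among $H^1$ functions with given boundary values are bounded \cite{GG}, \cite[Chapter~5]{LU}.
\item[(R2)] Bounded weak solutions of $\EL(u)=f$ belong to $C^{2,\alpha}(\overline D)$. If $f=0$ they are smooth, and each $C^m(\overline D)$ norm is bounded in terms of $\sup|u|$, $D$, the constant in \eqref{moser}, and bounds for the derivatives of the boundary values and, on compact sets, of $F$ \cite[Chapter~4]{LU}.
\item[(R3)] If $u\le v$ are $C^2$ solutions of $\EL(u)=f$ in $D$, then either $u=v$ or $u<v$ in $D$ \cite[Chapter~3]{GT}.
\end{itemize}
These facts and \eqref{lattice} give:
\begin{itemize}
\item[(R4)] If $f\in C^2(\T)$ and $\bar f=0$, then any two minimizers of $E(u)-\int fu$ on $H^1(\T)$ are equal or strictly ordered.
\end{itemize}
Indeed, the minimum of two minimizers is a minimizer, and (R3) applies to it and to each of them.

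The linearization of $\EL$ at $u$ is the Schr\"odinger operator
\[
L_u=-\dv(F_{pp}\nabla\,\cdot\,)+F_{uu}-\dv F_{pu},
\]
whose quadratic form is the second variation.

A \emph{perforation} is a pair $(Z,\varphi)$, where $Z\subset\T$ is a finite nonempty union of disjoint closed balls, and $\varphi:Z\to\R$ is constant on each ball. The set $D=\T\setminus Z$ is connected. We write
\[
\mathcal H(Z,\varphi):=\{u\in H^1(\T)\mid u=\varphi\text{ on }Z\}.
\]

\begin{lemma}\label{lemarc}
Assume that $F$ has no conjugate points and that $0$ is a solution of \eqref{euler}. Let $(Z,\varphi)$ be a perforation. Any two solutions in $C^{2,\alpha}(\overline D)$ with boundary values $\varphi$ are joined by a continuous path of such solutions, along which the energy is constant.
\end{lemma}

\begin{proof}
Let $X$ be the affine space of all $u\in C^{2,\alpha}(\overline D)$ such that $u-\varphi$ equals a single constant $s(u)$ on $\partial D$. Let $\mathcal S\subset X$ be the set of solutions.

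\emph{Step 1: $\mathcal S$ is a union of increasing curves.} Let $u\in\mathcal S$ and $\phi\in C_0^\infty(D)$. Lift both to $\R^n$, and test the stability of $u$ with $\chi(x/R)\phi(x)$, where $0\neq\chi\in C_0^\infty(\R^n)$. Dividing by $R^n$ and letting $R\to\infty$, we get $\int_D\phi L_u\phi\ge0$. So the principal Dirichlet eigenvalue $\lambda(u)$ of $L_u$ in $D$ is nonnegative.

As a map from the tangent space of $X$ to $C^\alpha(\overline D)$, the operator $L_u$ is Fredholm of index one. If $\lambda(u)>0$, its kernel is spanned by the solution $\xi$ of $L_u\xi=0$ with boundary value $1$, and $\xi>0$. If $\lambda(u)=0$, let $\xi>0$ be the principal eigenfunction. By Hopf's lemma its conormal derivative has nonzero integral over $\partial D$. Green's formula then shows that every element of the kernel vanishes on $\partial D$, so again $\xi$ spans the kernel. In both cases $L_u$ is onto.

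Therefore $\mathcal S$ is a smooth one-dimensional manifold, and each component is a curve $u(\tau)$ parametrized by $\tau=\int_Du$ in an open interval. Along it $u$ increases and $\mathrm ds/\mathrm d\tau\ge0$, with equality exactly where $\lambda(u)=0$.

\emph{Step 2: $s$ is unbounded above on each component.} Suppose not, and fix $\tau_0$. Choose an integer $k$ larger than $\max u(\tau_0)$ and than all boundary values on the component. The constant $k$ is a solution, so continuity and (R3) give $u(\tau_0)\le u(\tau)<k$ for all $\tau\ge\tau_0$. By (R2), $u(\tau)$ converges in $X$ as $\tau$ tends to the right end of its interval. The limit belongs to the same component, which is impossible.

\emph{Step 3: a regular value $s_0$ of $s$ is taken exactly once on $\mathcal S$.} Fix an integer $k>\max|\varphi+s_0|$. For $0\le\sigma\le1$ write the Euler operator of $F^\sigma=(1-\sigma)F+\sigma|p|^2/2$ as $-F^\sigma_{p_ip_l}\partial_{il}u+h^\sigma(x,u,\nabla u)$. For $w\in C^{1,\alpha}(\overline D)$ let $T_\sigma w$ be the solution $z$ of
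\[
-F^\sigma_{p_ip_l}(x,w,\nabla w)\partial_{il}z+h^\sigma(x,w,\nabla w)=0\ \text{ in }D,\qquad z=\varphi+s_0\ \text{ on }\partial D .
\]
This is a compact homotopy on $C^{1,\alpha}(\overline D)$. The constants $\pm k$ are solutions for every $\sigma$. By (R2) and (R3), for large $R$ there is no fixed point on the boundary of
\[
O=\{w\mid \sup|w|<k,\ \|w\|_{C^{1,\alpha}}<R\},
\]
and $O$ contains every fixed point with $\sup|w|<k$. The map $T_1$ is constant, with value in $O$. Hence the Leray--Schauder degree of $I-T_0$ on $O$ is $1$.

Let $u$ be a fixed point of $T_0$. Then $\lambda(u)>0$, because $s_0$ is regular. Write $L_u=A+P$, where $A=-F_{p_ip_l}\partial_{il}$ and $P$ has first order. Then $I-T_0'(u)=I+A^{-1}P$, with $A^{-1}$ the Dirichlet inverse. Deform $P$ by adding a growing positive constant until its zero-order coefficient is nonnegative, and then multiply it by a factor decreasing to $0$. The Dirichlet problem for $A+P$ remains injective throughout: in the first stage because $\lambda(u)>0$, and in the second by the maximum principle. So $u$ is an isolated fixed point of index $+1$. Thus there is exactly one solution with $s=s_0$ and $\sup|u|<k$, and $k$ can be taken arbitrarily large.

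\emph{Step 4.} By (R2), $\mathcal S$ is $\sigma$-compact. By Sard's theorem almost every value of $s$ is regular. Each component takes all large values of $s$, so Step~3 shows that there is only one component. Since $s$ is monotone on it, $\{s=0\}$ corresponds to an interval of parameters. On this interval the derivative of the energy vanishes, by \eqref{euler}.
\end{proof}

The next lemma is the only way in which the absence of conjugate points will be used.

\begin{lemma}\label{lemlimit}
Assume that $F$ has no conjugate points and that $0$ minimizes $E$. Let $J$ be a continuous functional on $H^1(\T)$ with $J(u+1)=J(u)$, and put $e(t):=\inf\{J(u)\mid\bar u=t\}$. Suppose that there are perforations $(Z_j,\varphi_j)$ and constants $c_j$ such that, with $\mathcal H_j:=\mathcal H(Z_j,\varphi_j)$:
\begin{itemize}
\item[(a)] for each $w\in C^\infty(\T)$ there are $u_j\in\mathcal H_j$ with $\bar u_j\to\bar w$ and $E(u_j)-c_j\to J(w)$;
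\item[(b)] if $u_j\in\mathcal H_j$ and $\bar u_j=t$, then $\liminf\,(E(u_j)-c_j)\ge e(t)$.
\end{itemize}
Then $e$ is constant.
\end{lemma}

\begin{proof}
Otherwise there are $t\in\R$ and a smooth $w$ with $J(w)<e(t)$. By periodicity we may assume that $t<\bar w<t+1$. Let
\[
\beta_j:=\inf\big\{E(u)\mid u\in\mathcal H_j,\ \bar u\in\{t,t+1,t+2\}\big\}.
\]
Apply (a) to $w$ and $w+1$, and apply (b). For a large $j$, the minimum of $E$ over $\{u\in\mathcal H_j\mid t\le\bar u\le t+1\}$ is less than $\beta_j$, and so is the minimum over $\{u\in\mathcal H_j\mid t+1\le\bar u\le t+2\}$. Let $u'$ and $u''$ be minimizers. Their means lie in the respective open intervals.

Every integer $k$ minimizes $E$. By \eqref{lattice}, truncation at the levels $\pm k$ does not increase $E$, and for large $k$ it preserves the constraints. So we may take $u'$ and $u''$ bounded. They are then weak solutions in $\T\setminus Z_j$, and smooth up to the boundary by (R2). The path given by Lemma~\ref{lemarc}, extended by $\varphi_j$ to $Z_j$, contains a function with mean $t+1$ and energy $E(u')<\beta_j$. This is a contradiction.
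\end{proof}

For the rest of this section $F$ is normalized. Taylor's formula and \eqref{moser} then give
\begin{equation}\label{quad}
C^{-1}|p|^2\le F\le C|p|^2,\qquad |F_p|\le C|p|,\qquad |F_u|\le C|p|^2 .
\end{equation}
For concentric balls $B_r\subset B_\rho$ with $r<\rho$, define
\begin{equation}\label{cell}
g(M,t):=\min\Big\{\int_{B_\rho}F(x,w,\nabla w)\dx\ \Big|\ w=M\text{ on }B_r,\ w=t\text{ on }\partial B_\rho\Big\}.
\end{equation}
Truncation does not increase the energy, so a minimizer can be chosen with values between $t$ and $M$. Let $\gamma=\gamma(r,\rho)$ be the same minimum for the integrand $|p|^2$ with $M=1$ and $t=0$, that is, the capacity of $B_r$ in $B_\rho$.

\begin{lemma}\label{lemcell}
There is a constant $C_0$, depending only on $F$, with the following property. For each pair of balls, each integer $N\ge4$ and each choice of sign, there are an integer $M$ with $N\le\pm M\le2N$, a number $m\in[C_0^{-1}N\gamma,\,C_0N\gamma]$ and a function $\vartheta$ such that
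\[
g(M,t)=g(M,0)\mp m\,\vartheta(t)\qquad\forall t\in\R,
\]
and:
\begin{itemize}
\item[(a)] $g(M,0)\le C_0N^2\gamma$, $\vartheta(0)=0$, and $\pm\vartheta(t)\le C_0|t|$ for all $t\in\R$;
\item[(b)] $\vartheta$ is nondecreasing and $C_0$-Lipschitz on $[-N/2,N/2]$;
\item[(c)] $|\vartheta(t+1)-\vartheta(t)-1|\le C_0N^{-1/2}$ for $|t|\le\sqrt N-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat the upper sign. For the lower sign, apply the result to $F(x,-u,-p)$ and replace $\vartheta(t)$ by $-\vartheta(-t)$.

By \eqref{quad} and periodicity,
\begin{equation}\label{g1}
C^{-1}\gamma(M-t)^2\le g(M,t)\le C\gamma(M-t)^2,\qquad g(M+1,t+1)=g(M,t).
\end{equation}
Taking the minimum and the maximum of minimizers for $(M,t')$ and $(M',t)$, we get
\begin{equation}\label{monge}
g(M,t)+g(M',t')\le g(M,t')+g(M',t)\qquad\text{if }M\le M',\ t\le t'.
\end{equation}
With $M'=M+1$ and $t'=t+1$, this says that $k\mapsto g(M,t+k)$ is a convex sequence. By truncation, $g(M,\cdot)$ is nonincreasing on $(-\infty,M]$.

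Let $M\in[N,2N]$ be an integer. Let $t\le t'$ lie in $[-N/2,N/2]$, with $t'-t\le1$, and let $w$ be a minimizer for $(M,t')$ with $t'\le w\le M$. The function $\max\{w,t'+1\}$ competes for $(M,t'+1)$. Using also convexity and \eqref{g1}, we obtain
\[
\int_{\{w<t'+1\}}F(x,w,\nabla w)\dx\le g(M,t')-g(M,t'+1)\le\frac{g(M,t'-N)}{N}\le CN\gamma .
\]
The function $w-(t'-t)(t'+1-w)_+$ competes for $(M,t)$, and it differs from $w$ only on $\{w<t'+1\}$. On that set, by \eqref{quad}, the integrand changes by at most $C(t'-t)|\nabla w|^2$. Hence
\begin{equation}\label{glip}
0\le g(M,t)-g(M,t')\le CN\gamma\,(t'-t).
\end{equation}
By addition, \eqref{glip} holds for all $t\le t'$ in $[-N/2,N/2]$.

Put $m:=g(M,0)-g(M,1)$ and $\vartheta(t):=(g(M,0)-g(M,t))/m$. Since $g(M,M)=0$, convexity gives $m\ge g(M,0)/M\ge C^{-1}N\gamma$. The upper bound on $m$ and assertion (b) follow from \eqref{glip}. For $|t|\ge N/2$ we have $\vartheta(t)\le g(M,0)/m\le M\le4|t|$. Together with (b) and \eqref{g1}, this proves (a).

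It remains to choose $M$. For $t\le t'$ let
\[
\mu_M[t,t']:=\big(g(M,t)-g(M,t')\big)-\big(g(M-1,t)-g(M-1,t')\big).
\]
This is an additive function of intervals, and it is nonnegative by \eqref{monge}. Let $\ell=\sqrt N\le N/2$. The sum of $\mu_M[-\ell,\ell]$ over $N<M\le2N$ telescopes, and by \eqref{glip} it is at most $CN\gamma\ell$. So we can choose $M$ with $\mu_M[-\ell,\ell]\le C\gamma\ell$. Since $g(M,t+1)=g(M-1,t)$, the number $m\,|\vartheta(t+1)-\vartheta(t)-1|$ is the value of $\mu_M$ on the interval with endpoints $0$ and $t$. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secpf}

The implication (i)$\Rightarrow$(iv) is divided into four propositions. In all of them $n\ge2$, and $F$ is admissible and has no conjugate points.

\begin{proposition}\label{propnorm}
$F$ is equivalent to a normalized integrand.
\end{proposition}

\begin{proof}
The functional $E$ has a minimizer $u^*$, which is smooth by (R1) and (R2). After the substitution $u=u^*(x)+v$ we may assume that $0$ minimizes $E$.

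Let $Z_j$ be a single ball whose radius tends to $0$, and let $\varphi_j=0$, $c_j=0$ and $J=E$. Since $n\ge2$, there are functions $0\le\chi_j\le1$ which vanish on $Z_j$ and tend to $1$ in $H^1(\T)$. Condition (a) of Lemma~\ref{lemlimit} holds with $u_j=\chi_jw$, and (b) is trivial. Hence for each $t$ there is a minimizer $u_t$ of $E$ with mean $t$. By (R4) it is unique and increasing in $t$, and $u_{t+1}=u_t+1$. By (R2) and uniqueness, $t\mapsto u_t$ is continuous in every $C^m(\T)$.

The operator $L_{u_t}$ on $\T$ is nonnegative. It is not invertible, because $u_t$ is not an isolated solution. So its kernel is spanned by a positive function. It follows that the map
\[
(u,\mu)\mapsto(\EL(u)-\mu,\ \bar u),\qquad C^{m+2,\alpha}(\T)\times\R\to C^{m,\alpha}(\T)\times\R,
\]
has an invertible derivative at $(u_t,0)$. By the inverse function theorem, $U(x,t):=u_t(x)$ is smooth. The function $\partial_tU$ lies in the kernel of $L_{u_t}$ and has mean $1$, so it is positive.

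Let $F^U(x,v,p)=F(x,U,\nabla_xU+U_vp)$, and put $b_0=F^U(x,v,0)$ and $b=F^U_p(x,v,0)$. All constants solve the Euler equation of $F^U$, which means that $\partial_vb_0=\dv_xb$. Thus $F^U-b_0-b\cdot p$ is normalized and equivalent to $F$.
\end{proof}

Let $\mathcal K$ be the set of nondecreasing $C_0$-Lipschitz functions $\theta$ on $\R$ such that $\theta(0)=0$ and $\theta(t+1)=\theta(t)+1$.

\begin{proposition}\label{prophom}
Let $F$ be normalized, and let $K>0$. There are measurable functions $\Theta_\pm(x,t)$, with $\Theta_\pm(x,\cdot)\in\mathcal K$ for a.e.\ $x\in\T$, which have the following property. Let $f_\pm\in C(\T)$ satisfy $0\le f_\pm\le K$ and $\bar f_+=\bar f_-$, and put
\[
G(x,t):=-f_+(x)\Theta_+(x,t)+f_-(x)\Theta_-(x,t),\qquad J(u):=E(u)+\int_{\T}G(x,u)\dx .
\]
Then $\inf\{J(u)\mid\bar u=t\}$ does not depend on $t$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $F$ and $K$.

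\emph{Step 1: the cells.} For $j\ge5$ divide $\T$ into cubes $Q$ of side $\delta=\delta_j$, with centers $y_Q$. Let $\rho=\delta/j$, and define $r$ by
\[
\gamma(r,\rho)=2C_0K\delta^n/j .
\]
This is possible because $\gamma(r,\rho)=\rho^{n-2}\gamma(r/\rho,1)$ and, for $n\ge2$, the function $\gamma(\cdot,1)$ is an increasing bijection of $(0,1)$ onto $(0,\infty)$. Moreover, $r/\rho\to0$ as $\delta\to0$ with $j$ fixed. Consider the $j^2$ annuli
\begin{equation}\label{annuli}
\{2^{-i}\rho<|x-y_Q|<2^{1-i}\rho\},\qquad 1\le i\le j^2 .
\end{equation}
If $u_A$ denotes the mean of $u$ over one of them, then
\begin{equation}\label{poinc}
\int_Q|u-u_A|^2\dx\le P_j\,\delta^2\int_Q|\nabla u|^2\dx ,
\end{equation}
where, by scaling, $P_j$ depends only on $j$ and $n$. Choose $\delta_j\le2^{-j}$ so small that $r<2^{-j^2}\rho$ and $P_j\delta_j^2\le j^{-2}$.

Let $g_Q$ be the function \eqref{cell} for the balls of radii $r$ and $\rho$ about $y_Q$. Lemma~\ref{lemcell} with $N=j$ gives $M_Q^\pm$, $m_Q^\pm$ and $\vartheta_Q^\pm$, where $2K\le\delta^{-n}m_Q^\pm\le C$. Put $\vartheta^\pm_j(x,t)=\vartheta^\pm_Q(t)$ for $x\in Q$. By (a)--(c) of that lemma, we may pass to a subsequence along which $\vartheta_j^\pm(\cdot,t)$ converges weak-$*$ in $L^\infty(\T)$, for every $t$, to a limit $\Theta_\pm(\cdot,t)$ with $\Theta_\pm(x,\cdot)\in\mathcal K$ a.e. These limits do not depend on $f_\pm$.

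\emph{Step 2: the perforations.} Let $f_\pm$ be given. Since $\bar f_+=\bar f_-$, we have $J(u+1)=J(u)$. If $G=0$ there is nothing to prove, so assume that $G\ne0$. Independently for each $Q$, give $Q$ the sign $\pm$ with probability $\delta^nf_\pm(y_Q)/m_Q^\pm\le1/2$, and otherwise give it no sign. Call $Q$ \emph{active} if it has a sign, and let $M_Q$ be the corresponding $M_Q^\pm$. Define
\[
G_j(x,t):=\delta^{-n}\big(g_Q(M_Q,t)-g_Q(M_Q,0)\big)
\]
on an active cube $Q$, and $G_j:=0$ on the other cubes. By Lemma~\ref{lemcell},
\begin{equation}\label{Gj}
\begin{gathered}
G_j(x,0)=0,\qquad G_j(x,t)\ge-C|t|\quad\forall t\in\R,\\
G_j(x,\cdot)\text{ is $C$-Lipschitz on }[-j/2,j/2].
\end{gathered}
\end{equation}
On $Q$, the expectation of $G_j(x,t)$ is $-f_+(y_Q)\vartheta_j^+(x,t)+f_-(y_Q)\vartheta_j^-(x,t)$. For fixed $t$ and $\zeta\in C(\T)$, the variance of $\int\zeta\,G_j(\cdot,t)$ is $O(\delta_j^n)$, which is summable in $j$. Apply the Borel--Cantelli lemma to a countable dense set of pairs $(t,\zeta)$. We obtain a choice of signs for which $G_j(\cdot,t)\to G(\cdot,t)$ weak-$*$ for every $t$, and we fix this choice.

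We claim that if $z_j\to z$ in $L^2(\T)$, then
\begin{equation}\label{Glim}
\liminf\int_{\T}G_j(x,z_j)\dx\ge\int_{\T}G(x,z)\dx ,
\end{equation}
and that the integrals converge to the right side if the $z_j$ are uniformly bounded. The bounded case follows from \eqref{Gj} on approximating $z$ by simple functions. In general, let $z_j^R$ be the truncation of $z_j$ at $\pm R$. For $j\ge2R$, \eqref{Gj} gives $G_j(x,z_j)\ge G_j(x,z_j^R)-Cz_j^2/R$. Letting $j\to\infty$ and then $R\to\infty$ proves \eqref{Glim}.

Let $Z_j$ be the union of the balls $\overline{B_r(y_Q)}$ over the active cubes, and let $\varphi_j=M_Q$ on each of them. As $G\ne0$, the set $Z_j$ is nonempty for large $j$. Put
\[
c_j:=\sum_{Q\text{ active}}g_Q(M_Q,0),\qquad\text{so that}\quad 0\le c_j\le Cj .
\]
It remains to verify (a) and (b) of Lemma~\ref{lemlimit}.

\emph{Step 3: condition (a).} Let $w$ be smooth. In each active cube, use a cutoff function supported in $B_{2\rho}(y_Q)$ to make $w$ equal to $w(y_Q)$ on $B_\rho(y_Q)$. The resulting functions $w_j$ are uniformly Lipschitz, and they differ from $w$ on a set of measure $O(j^{-n})$. So $E(w_j)\to E(w)$.

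Next replace $w_j$ in each of these balls $B_\rho(y_Q)$ by a minimizer for $g_Q(M_Q,w(y_Q))$. This gives $u_j\in\mathcal H_j$ with $|u_j|=O(j)$, so that $\bar u_j-\bar w=O(j^{1-n})\to0$. Let $z_j=w(y_Q)$ on each $Q$. Since constants have zero energy,
\[
E(u_j)-c_j=E(w_j)+\int_{\T}G_j(x,z_j)\dx\longrightarrow J(w).
\]

\emph{Step 4: condition (b).} Let $u_j\in\mathcal H_j$ with $\bar u_j=t$. Passing to a subsequence, we may assume that $E(u_j)-c_j$ is bounded above and tends to the lower limit in question. Then $\int|\nabla u_j|^2=O(j)$. In each active cube choose an annulus $A$ from \eqref{annuli} such that
\[
\int_A|\nabla u_j|^2\dx\le j^{-2}\int_Q|\nabla u_j|^2\dx ,
\]
and let $t_Q$ be the mean of $u_j$ over $A$. Take a radial cutoff function $0\le\chi\le1$, supported in $A$, equal to $1$ on the middle sphere of $A$, and with gradient at most a constant divided by the width of $A$. Replace $u_j$ on $A$ by $u_j+\chi(t_Q-u_j)$, and call the result $\tilde u_j$. By \eqref{quad} and the Poincar\'e inequality on annuli of ratio $2$,
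\[
E(\tilde u_j)\le E(u_j)+O(1/j).
\]

Let $B'_Q$ be the ball bounded by the middle sphere. Define $v_j=t_Q$ in each $B_Q'$, and $v_j=\tilde u_j$ elsewhere. The restriction of $\tilde u_j$ to $B_Q'$, extended by $t_Q$ to $B_\rho(y_Q)$, competes for $g_Q(M_Q,t_Q)$. Therefore
\begin{equation}\label{lower}
E(u_j)-c_j\ge E(v_j)+\int_{\T}G_j(x,z_j)\dx-O(1/j),
\end{equation}
where now $z_j=t_Q$ on each active cube and $z_j=u_j$ on the others.

Pointwise, $|v_j-u_j|\le|z_j-u_j|$. By \eqref{poinc}, $\|z_j-u_j\|_2^2=O(P_j\delta_j^2j)\to0$. Hence $\bar v_j\to t$ and $\|v_j-z_j\|_2\to0$. From \eqref{lower} and \eqref{Gj} we now get $\|\nabla v_j\|_2^2=O(1+\|\nabla v_j\|_2)$. So along a subsequence $v_j\rightharpoonup v$ in $H^1(\T)$ and $z_j\to v$ in $L^2(\T)$, where $\bar v=t$. By \eqref{lower}, \eqref{Glim} and lower semicontinuity, $\liminf\,(E(u_j)-c_j)\ge J(v)$. This proves (b).
\end{proof}

We next identify $\Theta_\pm$. For a normalized $F$ let $a_t(x):=F_{pp}(x,t,0)$ and $f_0(x):=\cos2\pi x_1$. Define
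\[
\kappa(t):=\max_{w\in H^1(\T)}\int_{\T}\big(2f_0w-a_t\nabla w\cdot\nabla w\big)\dx ,\qquad
\theta_F(t):=\frac{\int_0^t\kappa^{-1/2}\,\mathrm ds}{\int_0^1\kappa^{-1/2}\,\mathrm ds}.
\]
The maximizer solves $-\dv(a_t\nabla w)=f_0$, so $\kappa$ is smooth, positive and periodic. Thus $\theta_F$ is a diffeomorphism of $\R$, and $\theta_F(t+1)=\theta_F(t)+1$.

\begin{proposition}\label{proptheta}
Let $F$ be normalized, and let $f\in C(\T)$ satisfy $\bar f=0$. Then
\begin{equation}\label{indep}
\inf\Big\{E(u)-\int_{\T}f\,\theta_F(u)\dx\ \Big|\ \bar u=t\Big\}
\end{equation}
does not depend on $t$.
\end{proposition}

\begin{proof}
Fix $K>\max|f|$, and take $\Theta_\pm$ from Proposition~\ref{prophom}. Let $f_\pm\ge0$ be any continuous functions with equal means, and let $G$ be the corresponding function. For small $\eps>0$ the proposition applies to $\eps f_\pm$. If $\bar u=t$, then $|\int(G(x,u)-G(x,t))\dx|\le C\|\nabla u\|_2$. By \eqref{quad},
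\[
\inf_{\bar u=t}\Big(E(u)+\eps\int G(x,u)\dx\Big)=\eps\int G(x,t)\dx+O(\eps^2).
\]
The left side does not depend on $t$, and $G(x,0)=0$. Hence
\[
\int f_+\Theta_+(x,t)\dx=\int f_-\Theta_-(x,t)\dx\qquad\forall t\in\R .
\]
As $f_\pm$ are arbitrary, there is $\theta\in\mathcal K$ such that $\Theta_+(x,\cdot)=\Theta_-(x,\cdot)=\theta$ for a.e.\ $x$. Taking for $f_\pm$ the positive and negative parts of $f$, we see that it suffices to prove $\theta=\theta_F$.

For small $\eps>0$ the number
\[
\nu(\eps):=\min_{\bar w=0}\ \eps^{-2}\Big(E(t+\eps w)-\eps\int f_0\,\big(\theta(t+\eps w)-\theta(t)\big)\dx\Big)
\]
does not depend on $t$. We claim that if $\theta$ is differentiable at $t$, then
\begin{equation}\label{second}
\lim_{\eps\to0}\nu(\eps)=\min_{w}\int\Big(\tfrac12a_t\nabla w\cdot\nabla w-\theta'(t)f_0w\Big)\dx=-\tfrac12\theta'(t)^2\kappa(t).
\end{equation}
The upper bound follows by inserting a fixed smooth $w$.

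For the lower bound, let $w_\eps$ be minimizers. Since $\nu(\eps)\le0$, they are bounded in $H^1$. Along a subsequence they converge to some $w$ weakly in $H^1$, strongly in $L^2$, and a.e. As $\theta$ is Lipschitz, $\eps^{-1}(\theta(t+\eps w_\eps)-\theta(t))\to\theta'(t)w$ in $L^1$. On the set $S_\eps=\{|w_\eps|+|\nabla w_\eps|\le\eps^{-1/2}\}$, Taylor's formula gives
\[
\eps^{-2}F(x,t+\eps w_\eps,\eps\nabla w_\eps)\ge\tfrac12(1-C\sqrt\eps)\,a_t\nabla w_\eps\cdot\nabla w_\eps ,
\]
and elsewhere $F\ge0$. The measure of $\T\setminus S_\eps$ tends to $0$, so $\mathbf 1_{S_\eps}\nabla w_\eps\rightharpoonup\nabla w$ in $L^2$. Lower semicontinuity now proves \eqref{second}.

Thus $\theta'^2\kappa$ is a.e.\ constant. Since $\theta\in\mathcal K$, it follows that $\theta=\theta_F$.
\end{proof}

\begin{proposition}\label{propdual}
Let $F$ be normalized, and assume that $\theta_F(t)=t$ for all $t$. Then $F$ does not depend on $u$.
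\end{proposition}

\begin{proof}
Let $Y$ be the Hilbert space of functions of mean zero in $H^k(\T)$, where $k>n/2+2$, so that $Y\subset C^2(\T)$. The function
\[
\Lambda(f):=\sup_{v\in H^1(\T)}\Big(\int fv\dx-E(v)\Big),\qquad f\in Y,
\]
is finite, convex and continuous, and $\Lambda(0)=0$. By Proposition~\ref{proptheta}, for each $t$ the supremum is attained at a function $v_{f,t}$ of mean $t$. By (R4) this function is unique. Compactness and uniqueness show that $f\mapsto v_{f,t}$ is continuous into $L^2(\T)$. For $h\in Y$ and $\eps>0$,
\[
\int h\,v_{f,t}\dx\le\frac{\Lambda(f+\eps h)-\Lambda(f)}{\eps}\le\int h\,v_{f+\eps h,t}\dx .
\]
Hence the derivative of $\Lambda$ at $f$ in the direction $h$ is $\int hv_{f,t}$, for every $t$. It follows that $v_{f,t+s}=v_{f,t}+s$. Both $v_{f,t}$ and $v_{f,t+s}$ are maximizers, and $\bar f=0$, so
\begin{equation}\label{inv}
E(v_{f,t}+s)=E(v_{f,t})\qquad\forall f\in Y,\ s,t\in\R .
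\end{equation}

Now let $w\in C^\infty(\T)$, $t=\bar w$ and $\eta>0$. The concave continuous function
\[
\Psi(f):=\int fw\dx-\Lambda(f)-\frac\eta2\|f\|_Y^2\le E(w)-\frac\eta2\|f\|_Y^2
\]
attains its maximum on $Y$ at some $f_\eta$. Since $\Psi(f_\eta)\ge\Psi(0)=0$, we have $\eta\|f_\eta\|_Y^2\le2E(w)$. Put $v_\eta=v_{f_\eta,t}$. Differentiating $\Psi$ at $f_\eta$ gives
\[
\int h\,(w-v_\eta)\dx=\eta\,(f_\eta,h)_Y\qquad\forall h\in Y .
\]
For fixed $h$ the right side is $O(\sqrt\eta)$. The choice $h=f_\eta$ yields
\[
E(v_\eta)=\int f_\eta v_\eta\dx-\Lambda(f_\eta)\le\int f_\eta w\dx-\Lambda(f_\eta)\le E(w).
\]
Since also $\bar v_\eta=\bar w$, we conclude that $v_\eta\rightharpoonup w$ in $H^1(\T)$ as $\eta\to0$. By \eqref{inv},
\[
E(w+s)\le\liminf_{\eta\to0}E(v_\eta+s)=\liminf_{\eta\to0}E(v_\eta)\le E(w).
\]
As $w$ and $s$ are arbitrary, $E(w+s)=E(w)$ for all of them.

Taking first variations, we get $\EL(w+s)=\EL(w)$. The value, the gradient and the Hessian of $w$ at a point can be prescribed freely. Comparing the coefficients of the Hessian gives $F_{pp}(x,u+s,p)=F_{pp}(x,u,p)$. Since $F$ is normalized, it follows that $F(x,u+s,p)=F(x,u,p)$.
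\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Example~\ref{exconvex}, (iv) implies (ii) and (iii). Clearly (ii) implies (i).

Assume (iii). Let $u$ be a solution in an open set $\Omega$, and let $\Omega'\Subset\Omega$ be a smooth domain. By (R1) and (R2), a minimizer in $\Omega'$ with the boundary values of $u$ is a solution in $C^2(\overline{\Omega'})$. So it equals $u$. This proves (ii).

Finally, assume (i). By Proposition~\ref{propnorm} we may suppose that $F$ is normalized. Let $U=\theta_F^{-1}$, and put
\[
F_1(x,v,p):=F\big(x,U(v),U'(v)p\big).
\]
This integrand is normalized and equivalent to $F$, so it has no conjugate points. Its function $\kappa$ is $\kappa(U(v))/U'(v)^2=(\kappa\,\theta_F'^2)(U(v))$, which is constant. Hence $\theta_{F_1}$ is the identity. By Proposition~\ref{propdual}, $F_1$ does not depend on $v$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
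If $F$ is normalized and has no conjugate points, the last paragraph gives $F(x,u,p)=F_1(x,\theta_F'(u)p)$. The converse is Example~\ref{exconvex}. For $F=A(x,u)p\cdot p$ this form means that $A=a(u)A_0(x)$, where $a$ is a positive multiple of $\theta'^2$.
\end{proof}

\begin{example}\label{exone}
Let $0\ne\chi\in C_0^\infty((1,2))$, let $\eps>0$ be small, and let
\begin{equation}\label{Fex}
F(u,p)=\tfrac12|p|^2+\eps\,\chi(|p|)\cos2\pi u .
\end{equation}
This integrand does not satisfy (iv), in any dimension. Otherwise the matrix $U_v^2\,F_{pp}(U,\nabla_xU+U_vp)$ would be independent of $v$. Taking $|p|$ large shows that $U_v$ is independent of $v$, and so $U_v=1$. Then $F_{pp}$ would be independent of $u$, which is false.

However, for $n=1$ it has no conjugate points. The constants are stable solutions. By uniqueness for ordinary differential equations, any other solution on an interval has $u'\ne0$ everywhere. Then $u'$ is a Jacobi field without zeros, so $u$ is stable. Thus Theorem~\ref{main} fails for $n=1$.
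\end{example}

\begin{example}\label{exfol}
For $n=1$, the equation of \eqref{Fex} has the first integral $u'F_p-F$. Each positive value of it determines an increasing solution $w$ for which $w'$ is a periodic function of $w$. The mean slopes of these solutions fill $(0,\infty)$.

Now let $n\ge2$. For each unit vector $\omega$, the graphs of the solutions $w(\omega\cdot x+t)$, $t\in\R$, foliate $\R^{n+1}$, and so these solutions are minimal by Weierstrass's theorem. Together with the constants, they give a minimal foliation of every slope. Nevertheless, by Theorem~\ref{main}, the integrand \eqref{Fex} has unstable solutions.
\end{example}

\section{Open problems}\label{secopen}

Our proof uses solutions which are defined only outside a periodic family of balls. It is natural to ask whether fewer solutions suffice.

\begin{problem}
Let $n\ge2$, and let $F$ be admissible. Suppose that all solutions of \eqref{euler} in balls are stable, or only that all solutions in $\R^n$ are stable. Does assertion (iv) of Theorem~\ref{main} follow?
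\end{problem}

The order structure of scalar problems enters through \eqref{lattice} and the maximum principle. Neither is available for systems.

\begin{problem}
Classify the periodic variational problems without conjugate points for maps $u:\R^n\to\R^m$, where $n,m\ge2$.
\end{problem}

\end{document}
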